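\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts}

\title{Short Counterexamples to the Neighborhood Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{obse}[theo]{Observation}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\pf}[1]{\medskip\noindent\emph{#1:}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
In the Maker/Breaker game two players alternately claim vertices of an
$n$-uniform hypergraph, and Maker wins by collecting a whole hyperedge.
Gebauer refuted Beck's Neighborhood Conjecture by showing that Maker can win
when the maximum neighborhood size is $3\cdot 2^{n-3}$ and, with much more work,
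when the maximum degree is $2^{n-1}/n$. We give short proofs of both results.

For the second we grow a binary tree in which every $q$th vertex of a level is a
leaf, and let $q$ decrease slowly to $1$. A single estimate then bounds the
maximum degree by $(1/e+O(\log n/n))\,2^n/n$. This also recovers the sharper
bound of Gebauer, Szab\'o and Tardos, with a smaller error term.
\end{abstract}

\section{Introduction}

A \emph{hypergraph} consists of a finite set of \emph{vertices} and a family of
vertex sets, its \emph{hyperedges}. It is \emph{$n$-uniform} if all hyperedges
have size $n$. Two players, Maker and Breaker, alternately claim a free vertex.
Maker starts, and her aim is to own every vertex of some hyperedge. The
\emph{degree} of a vertex counts the hyperedges through it, and the
\emph{neighborhood} of a hyperedge consists of the other hyperedges that meet it.

Erd\H{o}s and Selfridge \cite{ES} proved that Maker cannot force a win on an
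$n$-uniform hypergraph with fewer than $2^{n-1}$ hyperedges, and that $2^{n-1}$
hyperedges can be enough. Beck asked whether a local hypothesis already protects
Breaker.

\medskip\noindent
\textbf{Neighborhood Conjecture} (\cite{B}, Open Problem 9.1(a))
Breaker wins on every $n$-uniform hypergraph whose neighborhoods all have size
less than $2^{n-1}$.

\medskip\noindent
Gebauer \cite{G1} gave two counterexamples. The first is the following.

\begin{theo}\label{theo:nbhd}
For each $n\ge 3$, Maker wins on some $n$-uniform hypergraph of maximum
neighborhood size $3\cdot 2^{n-3}$.
\end{theo}

The second, whose proof takes up most of \cite{G1}, has maximum degree at most
$2^{n-1}/n$ and is constructed when $n$ is a large power of $2$. We prove a
stronger statement. With $\log$ denoting the binary logarithm, put
\[
D(n)=2^n\left(\frac{1}{e\,(n-4\log n-3)}+\frac{4}{n^2}\right)
    =\left(\frac1e+O\Big(\frac{\log n}{n}\Big)\right)\frac{2^n}{n}.
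\]
For $n\ge 256$ we have $(4\log n+3)/n\le 35/256<1/7$, and hence
\begin{equation}\label{eq:half}
D(n)\le\left(\frac{7}{6e}+\frac1{64}\right)\frac{2^n}{n}<\frac{2^{n-1}}{n}.
\end{equation}

\begin{theo}\label{theo:degree}
For each $n\ge 256$, Maker wins on some $n$-uniform hypergraph of maximum degree
at most $D(n)$, and so less than $2^{n-1}/n$.
\end{theo}

The same construction improves Theorem \ref{theo:nbhd} for large $n$.

\begin{coro}\label{coro:nbhd}
For each $n\ge 257$, Maker wins on some $n$-uniform hypergraph of maximum
neighborhood size at most $(n-1)D(n-1)$. This number is less than $2^{n-2}$ and
equals $(1/e+O(\log n/n))\,2^{n-1}$.
\end{coro}

The earlier proofs of the degree bound, like ours, use paths in a binary tree as
hyperedges. This framework is due to Gebauer, and the difficulty lies in finding
the tree. In \cite{G1} it is obtained through a series of splitting operations
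and two nested stages of induction. In \cite{G2} the argument is recast as a
calculus of distance sequences. That paper also has a short proof of the weaker
bound $2^{n+2}/n$, which treats the vertices of one level in a periodic pattern
and is the closest relative of our construction. Gebauer, Szab\'o and Tardos
\cite{GST} obtained Theorem \ref{theo:degree} and Corollary \ref{coro:nbhd} in
asymptotic form, with the constant $1/e$ and error term $O(1/\sqrt n)$. Their
trees come from discretizing the solution of a differential equation.

Our tree is given by one explicit rule, which we have not seen elsewhere. The
idea is that leaves are harmless both when they are rare and when they are
common. If a fraction $p$ of each level consists of leaves, then a vertex has
about $2^jp(1-p)^j$ leaves at distance $j$ below it, and $p(1-p)^j\le 1/(ej)$
\emph{for every} $p$. So we may raise $p$ slowly from nearly $0$ to $1$, at which
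point the tree ends.

The proofs below are self-contained. (The remaining result of \cite{G1}, on
halving colorings, is an independent application of the Local Lemma and is not
treated here.)

We close the introduction with some notation. In a \emph{binary tree} each vertex
has two children or none. \emph{Level} $t$ consists of the vertices at distance
$t$ from the root, ordered from left to right. A vertex counts as its own
descendant. If $T$ is a finite binary tree with no leaf on levels
$0,\dots,n-2$, then $\cH_n(T)$ is the $n$-uniform hypergraph on the vertices of
$T$ that has one hyperedge for each leaf, formed by that leaf and its $n-1$
nearest ancestors.

\section{A Counterexample with Small Neighborhoods}

Both constructions use the standard strategy on a tree (see \cite{G1}).

\begin{obse}\label{obse:tree}
Maker wins on $\cH_n(T)$, even if Breaker is allowed to pass.
\end{obse}
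Indeed, Maker takes the root and walks downwards. Suppose she has just taken a
non-leaf vertex below which everything is free. Breaker's reply touches at most
one of the two subtrees below it, and she takes the root of an untouched one.
In the end she owns a path from the root to a leaf, and this path contains a
hyperedge.

Let $\cG_r=\cH_r(T)$, where $T$ is the complete binary tree with $r$ levels. This
hypergraph is $r$-uniform, has $2^{r-1}$ hyperedges, and Maker wins on it.

\pf{Proof of Theorem \ref{theo:nbhd}}
As in \cite{G1}, we start from a copy $\cG$ of $\cG_{n-1}$ and enlarge each of
its hyperedges $g$ by a new vertex $y_g$. We call the sets $g\cup\{y_g\}$
\emph{central}. Where \cite{G1} adds two further layers of trees, we use one
layer of gadgets, which make each $y_g$ a forcing move. (Forcing moves are a
common device in such games; see e.g.\ \cite{K}.)

For each $g$ take a new vertex $z_g$ and, on new vertices, disjoint copies
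$\cA_g$ of $\cG_{n-1}$ and $\cB_g$ of $\cG_{n-2}$. The \emph{gadget} of $g$ has
the hyperedges
\[
a\cup\{z_g\}\quad(a\in\cA_g)
\qquad\text{and}\qquad
b\cup\{y_g,z_g\}\quad(b\in\cB_g).
\]
There are $3\cdot2^{n-3}$ of them, and $2^{n-3}$ contain $y_g$. Let $\cH$ consist
of the central hyperedges and all gadgets. It is $n$-uniform. A central hyperedge
meets $2^{n-2}-1$ other central hyperedges and $2^{n-3}$ gadget hyperedges. A
gadget hyperedge meets the other $3\cdot 2^{n-3}-1$ hyperedges of its gadget, and
also one central hyperedge if it contains $y_g$. So the maximum neighborhood size
is $3\cdot 2^{n-3}$.

Maker claims the vertices $y_g$ one by one, for as long as Breaker answers each
of them inside its own gadget. If he once fails to do so, she claims $z_g$. His
next move leaves $\cA_g$ or $\cB_g$ untouched, and by winning there she completes
a gadget hyperedge. Otherwise she obtains all the $y_g$, and is to move while
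$\cG$ is still untouched. By winning on $\cG$ she completes a central hyperedge.
\done

\section{A Counterexample with Small Maximum Degree}

\subsection{Reduction to a tree}

The degree of a vertex $v$ in $\cH_n(T)$ is the number of leaves among the
descendants of $v$ at distance at most $n-1$. By Observation \ref{obse:tree} and
\eqref{eq:half}, Theorem \ref{theo:degree} therefore follows from the next lemma.

\begin{lemm}\label{lemm:tree}
For $n\ge256$ there is a finite binary tree $T_n$ with no leaf on levels
$0,\dots,n-1$, in which every vertex has at most $D(n)$ leaves among its
descendants at distance at most $n-1$.
\end{lemm}

\subsection{The tree}

\emph{Proof of Lemma \ref{lemm:tree}:}
Let $q_t=2^n-\lfloor t/n\rfloor$. We grow $T_n$ from its root, one level at a
time, by the following rule.
\begin{quote}
Number the vertices on level $t$ as $1,2,3,\dots$ from left to right. Those whose
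number is divisible by $q_t$ are leaves. Each of the others gets two children.
\end{quote}
A level $t<n$ has at most $2^t<q_t$ vertices, so it has no leaf. On the first
level with $q_t=1$ every vertex is a leaf, so the tree is finite.

Fix a vertex $v$ on level $t$, and let $q=q_t$. If $q=1$, then $v$ is a leaf and
there is nothing to prove. So let $q\ge2$ and $p=1/q$. For $0\le j\le n-1$, let
$N_j$ be the number of descendants of $v$ at distance $j$, and let $L_j$ be the
number of leaves among them. We have to bound $L_0+\dots+L_{n-1}$.

The $N_j$ descendants are consecutive on their level, and $q_{t+j}$ is either $q$
or $q-1$. Therefore
\begin{equation}\label{eq:count}
pN_j-1\;\le\;L_j\;\le\;\frac{p}{1-p}\,N_j+1 .
\end{equation}
Let $x_j=N_j/2^j\le 1$. Since $N_{j+1}=2(N_j-L_j)$, the lower bound in
\eqref{eq:count} gives
\[
x_{j+1}\le(1-p)\,x_j+2^{-j}.
\]
We iterate this from the index $s=\lceil2\log n\rceil$, where the rounding errors
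$2^{-j}$ have become small, and obtain
\[
x_j\le(1-p)^{j-s}+2\cdot2^{-s}\qquad(s\le j\le n-1).
\]
Put $m=n-2s-1$, so that $m\ge n-4\log n-3>0$. For $n-s\le j\le n-1$ we have
$j-s-1\ge m$. The upper bound in \eqref{eq:count}, together with
$p/(1-p)\le1$, then gives
\[
\frac{L_j}{2^j}
\;\le\; p(1-p)^{j-s-1}+2\cdot 2^{-s}+2^{-j}
\;\le\; p\,e^{-pm}+3\cdot2^{-s}
\;\le\; \frac1{em}+3\cdot2^{-s},
\]
where the last step uses $xe^{-x}\le1/e$. For $j<n-s$ we simply use $L_j\le2^j$.
Summing over $j$,
\[
\sum_{j=0}^{n-1}L_j
\;\le\;2^{n-s}+2^n\left(\frac1{em}+3\cdot2^{-s}\right)
\;=\;2^n\left(\frac1{em}+\frac4{2^{s}}\right)
\;\le\;D(n).
\]
This proves Lemma \ref{lemm:tree}, and with it Theorem \ref{theo:degree}.
\done

\subsection{Consequences}

The passage from degrees to neighborhoods follows \cite{GST}.

\pf{Proof of Corollary \ref{coro:nbhd}}
The tree $T_{n-1}$ has no leaf on levels $0,\dots,n-2$, so $\cH_n(T_{n-1})$ is
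defined and Maker wins on it. Fix a hyperedge $h$. If another hyperedge $h'$
meets $h$, then both contain the lowest common ancestor $u$ of their two leaves.
The leaf of $h'$ is a descendant, at distance at most $n-2$, of the child of $u$
that is not in $h$. There are $n-1$ choices for $u$, and by Lemma
\ref{lemm:tree} each admits at most $D(n-1)$ such leaves. Finally,
$(n-1)D(n-1)<2^{n-2}$ by \eqref{eq:half}.
\done

\begin{rem}\rm
In \cite{GST}, $f_{\rm tree}(k)$ denotes the least $d$ for which some finite
binary tree has all leaves at depth at least $k$ and at most $d$ leaves within
distance $k$ below any vertex. Further, $f(k)$ denotes the largest $d$ such that
every CNF formula with exactly $k$ distinct literals per clause, and each
variable in at most $d$ clauses, is satisfiable. It is shown there that
\[
\left\lfloor \frac{2^{k+1}}{e(k+1)}\right\rfloor\le f(k)<f_{\rm tree}(k).
\]
Lemma \ref{lemm:tree} gives $f_{\rm tree}(k)\le D(k+1)$ for $k\ge255$. Hence the
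constant $1/e$ in the lemma is best possible, and both $f(k)$ and
$f_{\rm tree}(k)$ equal $(2/e+O(\log k/k))\,2^k/k$. This is the main theorem of
\cite{GST}, with $O(\log k/k)$ in place of $O(1/\sqrt k)$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{B} J.~Beck, \emph{Combinatorial Games: Tic-Tac-Toe Theory},
Cambridge University Press, 2008.

\bibitem{ES} P.~Erd\H{o}s and J.~L.~Selfridge, On a combinatorial game,
\emph{J. Combin. Theory Ser. A} 14 (1973), 298--301.

\bibitem{G1} H.~Gebauer, Disproving the Neighbourhood Conjecture,
arXiv:0810.1981 (2008).

\bibitem{G2} H.~Gebauer, Disproof of the Neighborhood Conjecture with
implications to SAT, arXiv:0904.2541 (2009); journal version in
\emph{Combinatorica} 32 (2012).

\bibitem{GST} H.~Gebauer, T.~Szab\'o and G.~Tardos, The Local Lemma is
asymptotically tight for SAT, \emph{J. ACM} 63 (2016); arXiv:1006.0744.

\bibitem{K} F.~Knox, Two constructions relating to conjectures of Beck on
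positional games, arXiv:1212.3345 (2012).

\end{thebibliography}

\end{document}
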